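# Six-term progressions in $\mathbb Z_6^n$: a short proof by deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Palincza proved that, for large $n$, a subset of $\mathbb Z_6^n$ with no six-term arithmetic progression has at most $5.709^n$ elements. Their proof rests on the tight arithmetic triangle removal lemma of Fox and Lovász. We obtain the same bound from the ordinary cap set bound by a deletion argument of a few lines, and we include a proof of the cap set bound. A separate short construction determines the exponential growth rate in terms of the growth rate of cap sets. In particular the growth rate exists, which Pach and Palincza left open, and their lower bound $4.434^n$ improves to $5.16^n$.

## 1. Introduction

Let $R_n=r_6(\mathbb Z_6^n)$ be the largest size of a subset of $\mathbb Z_6^n$ with no six distinct elements in arithmetic progression.

A *line* in $\mathbb F_3^d$ is a set $\{x,x+v,x+2v\}$ with $v\ne0$. A *cap* is a set containing no line, or equivalently a set in which $x+y+z=0$ forces $x=y=z$. Let $c_d=r_3(\mathbb Z_3^d)$ be the largest size of a cap in $\mathbb F_3^d$. Products of caps are caps, so $c_d\ge2^d$, and by Fekete's lemma the limit
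$$\gamma=\lim_{d\to\infty}c_d^{1/d}=\sup_{d\ge 1} c_d^{1/d}$$
exists. Put
$$\theta=\min_{0<t\le1}\frac{1+t+t^2}{t^{2/3}}=2.7551\ldots,\qquad \sigma(x)=\frac{\log 2}{\log(9/x)},\qquad \rho=3^{1+\sigma(\theta)}=5.7081\ldots.$$

### Previous results

Ellenberg and Gijswijt [4], using the method of Croot, Lev and Pach [1], proved that $\gamma\le\theta$. Edel [3] proved that $\gamma>2.217$. The lower bound has since been raised to $2.2202$ by Romera-Paredes et al. [8], and to $2.2292$ in a recent preprint of Lu [6].

The main theorem of Pach and Palincza [7, Theorem 1.2] states that, for all sufficiently large $n$,
$$4.434^n\le 2^nc_n\le R_n\le 5.709^n. \tag{1}$$
The first inequality concerns caps only. It is Edel's theorem, and we quote it as they do.

For the last inequality they prove $R_n\le3.001\rho^n$. They split the set into $2^n$ fibres, sort the fibres dyadically by size, and apply a supersaturation theorem to each class. That theorem is derived from the tight removal lemma of Fox and Lovász [5], which in turn is derived from the tricoloured version of the cap set bound. We know of no other proof of (1).

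Pach and Palincza also give a Cauchy–Schwarz argument [7, Theorem 1.4], but with the known cap set bound it yields only the base $5.75$. They leave open whether $R_n^{1/n}$ converges.

### What is new

Our main contribution is a short proof of the following statement, which gives (1).

**Theorem 1.** *For every $n\ge1$,*
$$2^nc_n\le R_n\le\tfrac32\rho^n .$$
*In particular, $R_n\le 5.709^n$ for all sufficiently large $n$.*

The proof, in Section 2, uses no removal lemma, supersaturation theorem, tricoloured bound, random sampling or dyadic decomposition. Its only input is the bound $c_d\le\theta^d$. Some input of this kind is unavoidable, since (1) itself implies $c_n\le 2.8545^n$ for large $n$. Section 3 gives the known proof of this input in full, so Theorem 1 is proved here from first principles.

Section 4, which is not needed for Theorem 1, proves the following further result.

**Theorem 2.** *The sequence $R_n^{1/n}$ converges, and*
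$$\lim_{n\to\infty}R_n^{1/n}=\begin{cases}2\sqrt{3\gamma}&\text{if }\gamma\le 9/4,\\[2pt] 3^{1+\sigma(\gamma)}&\text{if }\gamma\ge 9/4.\end{cases}$$

The right side is a strictly increasing function of $\gamma\in[2,\theta]$. This has three consequences.

- The base $\rho$ in Theorem 1 can be lowered if and only if the Ellenberg–Gijswijt base $\theta$ can be lowered.
- The trivial bound $\gamma\ge2$ gives $R_n\ge4.898^n$ for large $n$. So the lower bound on $R_n$ in (1) holds, with room to spare, without Edel's theorem.
- The bound $\gamma\ge2.2202$ of [8] gives $R_n\ge5.16^n$ for large $n$.

## 2. Proof of Theorem 1

Identify $\mathbb Z_6^n$ with $\mathbb F_2^n\times\mathbb F_3^n$, and describe a set $A$ by its $2^n$ fibres
$$A_i=\{x\in\mathbb F_3^n:(i,x)\in A\},\qquad i\in\mathbb F_2^n.$$
A six-term progression starting at $(i,x)$ with difference $(e,v)$ has distinct terms exactly when $e\ne0$ and $v\neq0$. Its terms then form the set $\{i,i+e\}\times\{x,x+v,x+2v\}$. Hence, as observed in [7], $A$ has no such progression if and only if
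$$\text{no line is contained in two different fibres.} \tag{$*$}$$

Taking every fibre to be a largest cap gives $R_n\ge2^nc_n$. The upper bound comes from the next lemma.

**Lemma 3.** *For $0\le d\le n$,*
$$R_n\le 3^{n-d}\left(2^nc_d+\frac{9^d}{6}\right).$$

*Proof.* Suppose that $(*)$ holds. Partition $\mathbb F_3^n$ into the $3^{n-d}$ cosets of a $d$-dimensional subspace, and let $W$ be one of them. Let $\ell_i$ be the number of lines in $A_i\cap W$. Deleting a point from each of these lines leaves a cap, so
$$|A_i\cap W|\le c_d+\ell_i.$$
The coset $W$ contains $3^d(3^d-1)/6$ lines, so $(*)$ gives $\sum_i\ell_i\le9^d/6$. Now sum over $i$ and $W$. ∎

It remains to balance the two terms. Let $s=\sigma(\theta)$, so that $(9/\theta)^s=2$ and therefore $6(\theta/3)^s=3^{1+s}=\rho$. Take $d=\lceil sn\rceil\le n$. Since $c_d\le\theta^d$ and $sn\le d<sn+1$, Lemma 3 gives
$$R_n\le6^n(\theta/3)^d+\tfrac16\,3^{n+d}\le\rho^n+\tfrac12\rho^n .$$

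For the numerical value, the choice $t=3/5$ shows that $\theta\le1.96\,(5/3)^{2/3}<2.7553$. Hence $s<0.5856$ and $\rho<5.7086$, so $\frac32\rho^n\le5.709^n$ for large $n$. ∎

*Remark.* Deleting a point from each forbidden configuration is a standard device. So is passing to smaller substructures, as in Varnavides [10] and, with subspaces, in [2, 5]. Those arguments average over many substructures in order to count configurations in the whole space. No such count is needed here, because $(*)$ already holds inside each coset of one fixed subspace.

## 3. The cap set bound

This section contains nothing new. It is the argument of [1, 4], in essentially the symmetric form given by Tao [9].

**Lemma 4 (Ellenberg–Gijswijt).** *For every $d\ge1$ we have $c_d\le\theta^d$.*

*Proof.* Call a monomial in $d$ variables *low* if each exponent is at most $2$ and the total degree is at most $2d/3$. Let $M$ be the number of low monomials. For $0<t\le1$, expanding the product shows that $(1+t+t^2)^d\ge Mt^{2d/3}$. Hence $M\le\theta^d$.

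Let $C\subseteq\mathbb F_3^d$ be a cap. Consider the $M$ linear equations
$$\sum_{z\in C}f(z)m(z)=0\qquad(m\text{ low})$$
in the unknowns $f(z)\in\mathbb F_3$. This system has at least $|C|-M$ free variables. Setting them all to $1$ gives a solution $f$ with at least $|C|-M$ nonzero values.

The polynomial
$$P(x,y,z)=\prod_{k=1}^d\bigl(1-(x_k+y_k+z_k)^2\bigr)$$
is the indicator function of $x+y+z=0$. On $C^3$ it is therefore the indicator function of $x=y=z$. So the $C\times C$ matrix
$$Q(x,y)=\sum_{z\in C}f(z)P(x,y,z)$$
is diagonal with entries $f(x)$, and $\operatorname{rank}Q\ge|C|-M$.

On the other hand, $P$ has total degree $2d$ and degree at most $2$ in each variable. So in each of its monomials $m_1(x)m_2(y)m_3(z)$, at least one of the three factors is low. Those with $m_3$ low contribute nothing to $Q$, by the choice of $f$. Grouping the others by a low factor gives
$$Q(x,y)=\sum_{m\text{ low}}m(x)g_m(y)+\sum_{m\text{ low}}h_m(x)m(y)$$
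for some functions $g_m,h_m$. Thus $\operatorname{rank}Q\le2M$, and $|C|\le3M\le3\theta^d$.

Finally, $c_d^{\,k}\le c_{dk}\le3\theta^{dk}$ for every $k\ge1$. Take $k$-th roots and let $k\to\infty$. ∎

This completes the self-contained proof of Theorem 1.

## 4. The growth rate

The two quantities $2^nc_d$ and $9^d$ in Lemma 3 also give a lower bound, provided $d\ge n/2$. The construction uses the classical spread of subspaces that comes from a field extension.

**Lemma 5.** *For $n\ge1$ and $n/2\le d\le n$,*
$$R_n\ge\tfrac12\,3^{n-d}\min\{2^nc_d,\;9^d\}.$$

*Proof.* Let $K$ be the field with $3^d$ elements, regarded as a vector space over $\mathbb F_3$, and let $C\subseteq K$ be a cap of size $c_d$. Since $n-d\le d$, we can choose a subspace $U\subseteq K$ of dimension $n-d$. Identify $\mathbb F_3^n$ with $U\times K$.

To each *label* $(a,b)\in K^2$ attach the *block*
$$B_{a,b}=\{(u,au+b):u\in U\},$$
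which has $3^{n-d}$ points. Because $K$ is a field, blocks with different labels share at most one point. Blocks with the same $a$ and different $b$ are disjoint.

Each index $i\in\mathbb F_2^n$ picks $(a_i,b_i)\in K^2$ uniformly and independently at random, and *claims* the $c_d$ labels $(a_i,b)$ with $b\in b_i+C$. Award each claimed label to exactly one of its claimants. Let $A_i$ be the union of the blocks whose labels are awarded to $i$. This union is disjoint.

We check $(*)$. The linear map $(u,v)\mapsto v-a_iu$ sends $A_i$ into the cap $b_i+C$. The three points of a line sum to zero, so this map is constant on every line in $A_i$. Thus every line in $A_i$ lies in a single block whose label was awarded to $i$. A line in two different fibres would then lie in two blocks with different labels, which is impossible.

It follows that $R_n\ge\sum_i|A_i|=3^{n-d}X$, where $X$ is the number of claimed labels. A given index claims a given label with probability $p=c_d/9^d$. Hence
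$$\mathbb E X=9^d\bigl(1-(1-p)^{2^n}\bigr)\ge9^d\bigl(1-e^{-2^np}\bigr)\ge\tfrac12\,9^d\min\{2^np,1\},$$
and some outcome has $X\ge\mathbb EX$. ∎

*Proof of Theorem 2.* Recall that $2^d\le c_d\le\gamma^d$ and $c_d=\gamma^{d+o(d)}$.

**Case $\gamma\ge9/4$.** Here $s=\sigma(\gamma)$ lies in $[1/2,1)$, so Lemmas 3 and 5 both apply with $d=\lceil sn\rceil$. Since $2\gamma^s=9^s$, both $2^nc_d$ and $9^d$ equal $9^{sn+o(n)}$. The two lemmas therefore give $R_n=3^{(1+s)n+o(n)}$.

**Case $\gamma\le9/4$.** Take $d=\lceil n/2\rceil$. Then $2^nc_d\le4^d\gamma^d\le9^d$, so Lemma 5 gives
$$R_n\ge\tfrac12\,3^{n-d}\,2^nc_d=\bigl(2\sqrt{3\gamma}\bigr)^{n+o(n)}.$$

For the matching upper bound we repeat the Cauchy–Schwarz argument of [7, Theorem 1.4]. Let $A$ satisfy $(*)$, and let $w(x)$ be the number of fibres containing $x$. For $i\ne j$ the set $A_i\cap A_j$ is a cap, so
$$\frac{|A|^2}{3^n}\le\sum_xw(x)^2=\sum_{i,j}|A_i\cap A_j|\le6^n+4^nc_n\le2(4\gamma)^n .$$
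Thus $R_n\le\sqrt2\,\bigl(2\sqrt{3\gamma}\bigr)^n$. ∎
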